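\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\Fl}{F\ell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sQ}{\mathsf{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Initial degenerations and Chow quotients]{Smooth initial degenerations and log canonical Chow quotients of flag varieties}
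\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the type $\mathsf A$ flag varieties whose initial degenerations are all smooth and irreducible, and those whose Chow quotient by the diagonal torus is log canonical. In the latter case we identify the log canonical model. For the complete flag variety $\Fl(n)$, each property holds exactly when $n\leq 5$. We also prove that $\Fl^{\circ}(6)$ is sch\"on and that $\Fl^{\circ}(n)$ is not sch\"on for $n\geq 8$; the case $n=7$ remains open. Finally, we show that every initial degeneration of $\Fl^{\circ}(2,n-2;n)$ is open in a hypersurface of degree at most two, and that these are all smooth exactly when $n\leq 7$.
\end{abstract}

\maketitle

\section{Introduction}

A closed subvariety of a torus is \emph{sch\"on} if all of its initial degenerations are smooth \cite{Tev,HK}. This property allows one to study its birational geometry through its tropicalization. Keel and Tevelev \cite{KT} showed that the Chow quotient of $\Gr(r,n)$ by the diagonal torus, for $2\leq r\leq n/2$, can be log canonical only if $(r,n)$ is $(2,n)$, $(3,6)$, $(3,7)$ or $(3,8)$. The converse in rank three was obtained by proving sch\"onness \cite{Lux,Cor,CL1}. Corey and Olarte \cite{CO} began the same program for flag varieties. They showed that the initial degenerations of the variety of complete flags in $\C^4$ are smooth and irreducible, and that its Chow quotient is a log crepant resolution of the log canonical model. We determine how far these conclusions extend.

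Write $\Fl(\vec r;n)$ for the variety of flags $(F_k)_{k\in\vec r}$ in $\C^n$, where $\dim F_k=k$, and $\Fl(n)$ for the complete flag variety. Let $\Fl^{\circ}(\vec r;n)$ be the locus where no Pl\"ucker coordinate vanishes. The \emph{core} of $(\vec r;n)$ is obtained by removing the entries $1$ and $n-1$ from $\vec r$. \emph{Duality} replaces each $F_k$ by $F_k^{\perp}$, and hence $k$ by $n-k$.

\begin{theorem}\label{thm:schoen}
\leavevmode
\begin{enumerate}
\item If $n\leq 6$, then $\Fl^{\circ}(\vec r;n)$ is sch\"on for every $\vec r$.
\item If $n\geq 8$, then $\Fl^{\circ}(n)$ is not sch\"on.
\item For $n\geq5$, every initial degeneration of $\Fl^{\circ}(2,n-2;n)$ is isomorphic to an open subset of a reduced affine hypersurface of degree at most two. This flag variety is sch\"on if and only if $n\leq 7$.
\item With finitely many exceptions, $\Fl^{\circ}(\vec r;n)$ is sch\"on if and only if its core is empty, $(2;n)$ or $(n-2;n)$.
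\end{enumerate}
\end{theorem}

We have not been able to decide whether $\Fl^{\circ}(7)$ is sch\"on. For the two properties considered in \cite{CO}, the classification is complete.

\begin{theorem}\label{thm:irreducible}
The initial degenerations of $\Fl^{\circ}(\vec r;n)$ are all smooth and irreducible if and only if the core is empty or, up to duality, one of
\[
(2;n),\quad (3;6),\quad (3;7),\quad (2,3;5),\quad (2,3;6),\quad (2,4;6),\quad (2,5;7).
\]
For $\Fl^{\circ}(n)$ this happens exactly when $n\leq 5$.
\end{theorem}

Let $H\subset\PGL(n)$ be the diagonal torus. Denote by $Y(\vec r;n)$ the normalized Chow quotient of $\Fl(\vec r;n)$ by $H$, and by $B$ the reduced complement of $\Fl^{\circ}(\vec r;n)/H$.

\begin{theorem}\label{thm:chow}
The pair $(Y(\vec r;n),B)$ is log canonical if and only if the core is empty or, up to duality, one of
\[
(2;n),\quad (3;6),\quad (3;7),\quad (3;8),\quad (2,3;5),\quad (2,3;6),\quad (2,3;7).
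\]
In these cases the pair is toroidal and has a log crepant morphism to the log canonical model of $\Fl^{\circ}(\vec r;n)/H$. For $\Fl(n)$ this happens exactly when $n\leq 5$.
\end{theorem}

The log canonical model is a fiber product of universal families of stable hyperplane arrangements (Proposition~\ref{prop:model}). For $\Fl(4)$ it is $\overline M_{0,5}\times_{\overline M_{0,4}}\overline M_{0,5}$.

The proofs in \cite{CO,Cor,CL1} embed each initial degeneration in an inverse limit of strata and examine the matroidal subdivisions by computer. We instead study how a model over a valuation ring changes when one step of the flag is added. For $\Fl(6)$, the change consists of dilatations along the divisors where three lines joining six points in the plane are concurrent. These divisors are fixed by involutions in a finite group, so they can be linearized simultaneously. The same group appears in Coble's description of the moduli space of six points; see \cite{HMSV}. We use no computer calculation beyond the published results on $\Gr(3,n)$ that we quote.

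Several other ingredients have precedents. Linear fibrations are used to prove sch\"onness in \cite{Sch}, and the linear fibers of flag varieties are studied tropically in \cite{JMRS,MSch}. Our disconnected examples come from the M\"obius--Kantor configuration, as does the one in \cite{CL1}. Singular strata are used to produce singular initial degenerations in \cite{CL2}, on which Theorem~\ref{thm:schoen}(4) depends. Disproving log canonicity by an excess intersection of boundary divisors is the method of \cite{KT}. The Chow quotients of $\Fl(4)$ and $\Fl(1,n-1;n)$ are described in \cite{BOS} and \cite{OS}. The variety in Theorem~\ref{thm:schoen}(3) is the spinor-helicity variety of \cite{EPS}.

The paper is organized as follows. In \S\ref{sec:models} we set up models and reduce to the core. The positive results on initial degenerations are in \S\ref{sec:six} and \S\ref{sec:quadric}. In \S\ref{sec:examples} we construct singular and disconnected ones, and prove Theorems~\ref{thm:schoen} and~\ref{thm:irreducible}. Theorem~\ref{thm:chow} is proved in \S\ref{sec:chow}.

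\section{Models and linear fibrations}\label{sec:models}

\subsection{Models}
Let $\cO=\C[[t]]$ and $K=\C((t))$, with an absolute value satisfying $|t|<1$. Let $X$ be a closed subvariety of a complex torus. A \emph{monomial} on $X$ is a nonzero complex multiple of a character. On $\Fl^{\circ}(\vec r;n)$ the characters are the Laurent monomials in the Pl\"ucker coordinates $p_I$ that have degree zero in each step.

The \emph{model} of $X$ at $P\in X(K)$ is
\[
A_P=\cO[\,m/m(P) : m \text{ a monomial}\,]\subset K[X].
\]
It is flat over $\cO$ and depends only on the valuation $w$ of $P$. Its special fiber $\Spec A_P/(t)$ is $\init_w X$. The point $P$ reduces to the closed point $\overline P$ with ideal $(t,\ m/m(P)-1)$.

Every closed point of every initial degeneration has this form. Indeed, we may take $w$ rational, lift the point to Puiseux series \cite[\S3.2]{MS}, and substitute a power of $t$ for $t$. We make such substitutions without comment. If $X$ is closed in $X'$, then an $\cO$-flat quotient of a model of $X'$ with generic fiber $X_K$ is the model of $X$ with the same weight.

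\subsection{Adding a step}
Let $\ell_\alpha$ be finitely many linear forms in $k$ variables, with coefficients in $\C[X]$, that span at every point of $X$. Let $X'\subset X\times\PP^{k-1}$ be the locus where none vanishes. Its monomials are generated by those of $X$ and the ratios $\ell_\alpha/\ell_{\alpha'}$.

For a set $\beta$ of $k$ indices, let $D_\beta$ be the determinant of the corresponding forms. Call $\beta$ \emph{good} if $D_\beta$ is a monomial or zero. Fix $P'\in X'(K)$ over $P\in X(K)$, together with homogeneous coordinates for $P'$. Call $\beta$ \emph{optimal} if it maximizes $|D_\beta(P)|/\prod_{b\in\beta}|\ell_b(P')|$.

\begin{lemma}\label{lem:linear}
Let $\beta$ be good and optimal. Suppose that, for each $\alpha\notin\beta$, at most one of the sets $\beta-b+\alpha$ is not good. Then $A_{P'}$ is a localization of a Laurent polynomial ring in $k-1$ variables over $A_P[f_1,\ldots,f_m]$. There is one $f_j$ for each set $\beta-b+\alpha$ that is not good. It is a $K^*$-multiple of $D_{\beta-b+\alpha}/D_\beta$, and $f_j(P)\in\cO$.
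\end{lemma}

\begin{proof}
Put $\hat\ell_\alpha=\ell_\alpha/\ell_\alpha(P')$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\hat\ell_\alpha=\sum_{b\in\beta}c_{\alpha b}\,\hat\ell_b,
\end{equation}
where $c_{\alpha b}$ is a $K^*$-multiple of $D_{\beta-b+\alpha}/D_\beta$. By optimality, $c_{\alpha b}(P)\in\cO$. Hence $c_{\alpha b}\in A_P$ whenever $\beta-b+\alpha$ is good.

Fix $b_0\in\beta$. The ratios $u_b=\hat\ell_b/\hat\ell_{b_0}$ with $b\neq b_0$ are algebraically independent over $K(X)$. We obtain $A_{P'}$ from $A_P[u^{\pm}]$ by adjoining the elements $\sum_b c_{\alpha b}u_b$ and inverting them. Each has at most one coefficient outside $A_P$, so adjoining the element is the same as adjoining that coefficient.
\end{proof}

\begin{proposition}\label{prop:core}
Every initial degeneration of $\Fl^{\circ}(\vec r;n)$ is open in the product of a torus and an initial degeneration for the core. If the core is empty, it is open in a torus.
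\end{proposition}

\begin{proof}
Suppose $1\in\vec r$, and let $F_k$ be the next step, or $\C^n$ if there is none. The Pl\"ucker coordinates of $F_1\in\PP(F_k)$ are the $n$ coordinate forms on $F_k$. Their determinants are the $p_I(F_k)$, so every set is good and Lemma~\ref{lem:linear} applies with $m=0$. The step $F_{n-1}$ is dual.
\end{proof}

We also use a standard relation between consecutive steps. Given $G\in\Gr(r+1,n+1)$ for which $n+1$ is neither a loop nor a coloop, let $F_r=G\cap\C^n$ and let $F_{r+1}$ be the projection of $G$ to $\C^n$. This makes the set of such $G$ a $\GG_m$-bundle over $\Fl(r,r+1;n)$. The Pl\"ucker coordinates of $G$ are those of $F_r$ together with those of $F_{r+1}$. In particular,
\begin{equation}\label{eq:consecutive}
\Gr^{\circ}(r+1,n+1)\cong\Fl^{\circ}(r,r+1;n)\times\GG_m
\end{equation}
by an isomorphism of the ambient tori. With Proposition~\ref{prop:core} and induction on $n$, this recovers the fact that the initial degenerations of $\Gr^{\circ}(2,n)$ are smooth and irreducible.

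\begin{lemma}\label{lem:onestep}
If $r\in\vec r$ and $\Gr^{\circ}(r,n)$ is not sch\"on, then neither is $\Fl^{\circ}(\vec r;n)$.
\end{lemma}

\begin{proof}
Write $F_r$ as the row space of a matrix $[\mathrm{Id}\,|\,A]$. The steps below $F_r$ correspond to a flag $E$ in $\C^r$, and
\[
p_I(F_k)=\sum_{J\subset[r],\ |J|=k}p_J(E_k)\,m_{J,I}.
\]
Here the minor $m_{J,I}$ is zero or a monomial on $\Gr^{\circ}(r,n)$, and $p_J(F_k)=p_J(E_k)$ for $J\subset[r]$. The steps above $F_r$ correspond dually to a flag $E'$ in $\C^{n-r}$.

Take a weight $w$ with $\init_w\Gr^{\circ}(r,n)$ singular. Give $p_J(E_k)$ the weight $N\sum_{j\in J}2^j$, and do the same for $E'$. For $N\gg0$, each sum above has a unique term of least weight. So the model of $\Fl^{\circ}(\vec r;n)$ is obtained from that of the product of the three factors by inverting elements that are units modulo $t$. Its special fiber has $\init_w\Gr^{\circ}(r,n)$ as a factor, and is singular.
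\end{proof}

\section{Flags in \texorpdfstring{$\C^6$}{C6}}\label{sec:six}

\subsection{Concurrent lines}
Let $F\in\Gr(3,6)$ be the row space of a matrix with columns $v_1,\ldots,v_6$. A two-dimensional subspace $F_2\subset F$ corresponds to a point $z\in\PP^2$. Its Pl\"ucker coordinates are the linear forms $\ell_{ij}(z)=\det(v_i,v_j,z)$, and
\begin{equation}\label{eq:concurrent}
\det(\ell_{ab},\ell_{cd},\ell_{ef})=\pm(p_{abe}\,p_{cdf}-p_{abf}\,p_{cde}).
\end{equation}
This is a monomial or zero unless $\pi=\{ab,cd,ef\}$ is a perfect matching. In that case we call the right side $E_\pi$. It vanishes when the three lines joining the pairs in $\pi$ are concurrent. Since $p_I(F^{\perp})=\sgn(I,I^c)\,p_{I^c}(F)$, each product $p_Ip_{I^c}$ changes sign under duality. Thus
\begin{equation}\label{eq:gale}
E_\pi(F^{\perp})=-E_\pi(F).
\end{equation}

Let $X=\Gr^{\circ}(3,6)/H$, which has dimension four. Splitting the ambient torus gives $\Gr^{\circ}(3,6)\cong X\times H$, and $X$ is sch\"on \cite{Lux}. Up to a monomial factor, $E_\pi$ equals $\chi_\pi-1$, where
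\[
\chi_\pi=\frac{p_{abe}\,p_{cdf}}{p_{abf}\,p_{cde}}
\]
is a monomial on $X$. The group $\Gamma=\mathfrak S_6\times\Z/2$ acts on $X$ by permutations and duality, taking monomials to monomials. Let $\tau_\pi\in\Gamma$ be the product of $(ab)(cd)(ef)$ and duality.

\begin{lemma}\label{lem:reflection}
The divisor $\{\chi_\pi=1\}\subset X$ is smooth and is fixed pointwise by $\tau_\pi$, and $\tau_\pi$ does not act trivially on $X$.
\end{lemma}

\begin{proof}
We have $E_\pi=\det(v_a,v_b,q)$, where $q$ represents the intersection of the other two lines. No three of the points are collinear, so $q$ is not proportional to $v_b$. Hence the derivative of $E_\pi$ in $v_a$ is nonzero.

On the divisor there is a relation
\[
\kappa_1\,v_a\wedge v_b+\kappa_2\,v_c\wedge v_d+\kappa_3\,v_e\wedge v_f=0.
\]
All $\kappa_i$ are nonzero because the three lines are distinct. So $F$ is Lagrangian for the form $\kappa_1dx_a\wedge dx_b+\kappa_2dx_c\wedge dx_d+\kappa_3dx_e\wedge dx_f$. This says that $F^{\perp}$ is obtained from $F$ by applying $(ab)(cd)(ef)$ and an element of $H$. Finally, $\tau_\pi^*\chi_\pi=\chi_\pi^{-1}$.
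\end{proof}

\subsection{Dilatations}

\begin{proposition}\label{prop:dilatation}
Let $P\in X(K)$, and let $f_j=t^{-k_j}(\chi_{\pi_j}-1)$ be finitely many functions with $f_j(P)\in\cO$. Then the special fiber of $A_P[f_1,\ldots,f_m]$ is smooth at the reduction of $P$.
\end{proposition}

\begin{proof}
Let $(R,\mathfrak m)$ be the completed local ring of $A_P$ at $\overline P$. As $X$ is sch\"on, $R$ is a power series ring in four variables over $\cO$, and so is factorial. Let $\Gamma_P\subset\Gamma$ be the subgroup that preserves $A_P$ and fixes $\overline P$. It acts on $R$ by $\cO$-algebra automorphisms. Choose an equivariant $\C$-linear section of $\mathfrak m\to\mathfrak m/(\mathfrak m^2+tR)$. This gives coordinates $R=\cO[[z_1,\ldots,z_4]]$ on which $\Gamma_P$ acts linearly with complex coefficients.

We claim that each $\chi_\pi-1$ is, up to a unit of $R$ and a power of $t$, either $1$ or a linear form in the $z_i$ with complex coefficients. Suppose it has a prime factor $q$ not associate to $t$. The fraction field of $R/(q)$ gives a point of $\{\chi_\pi=1\}$. By Lemma~\ref{lem:reflection},
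\begin{equation}\label{eq:fixed}
\tau_\pi^*a\equiv a \pmod{qR[1/t]}\qquad\text{for all }a\in K[X].
\end{equation}
Apply this to a monomial $m$. Both $m/m(P)$ and $\tau_\pi^*m/m(\tau_\pi P)$ lie in $1+\mathfrak m$, and $t$ is a nonzero nonunit of the local domain $R/(q)$. Hence $m(\tau_\pi P)/m(P)\in1+t\cO$, and therefore $\tau_\pi\in\Gamma_P$.

Since $A_P$ is dense in $R$, Formula \eqref{eq:fixed} shows that $q$ divides each linear form $\tau_\pi^*z_i-z_i$. One of these forms, say $L$, is nonzero, because $\tau_\pi$ is nontrivial. So $q$ is associate to $L$, and $\chi_\pi-1$ is $L^e$ times a unit of $R[1/t]$.

A derivation of $K[X]$ preserves $A_P$ after multiplication by a power of $t$, so it extends to $R[1/t]$. By smoothness of the divisor, $\chi_\pi-1$ and its derivatives generate the unit ideal. If $e\geq2$, then $L$ would divide all of them. Thus $e=1$, which proves the claim.

Discard the $f_j$ that lie in $R$. Since $f_j(P)\in\cO$, these include all those with no linear factor. Up to units, the rest are $t^{-n_j}L_j$ with $n_j>0$. Order them by decreasing $n_j$, and discard $t^{-n_j}L_j$ whenever $L_j$ lies in the complex span of the earlier forms. This does not change the ring $R'=R[f_1,\ldots,f_m]$. After a linear change of coordinates,
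\[
R'=R[Z_1,\ldots,Z_d]/(t^{n_i}Z_i-z_i),\qquad
R'/(t)=\C[[z_{d+1},\ldots,z_4]][Z_1,\ldots,Z_d].
\]
The last ring is regular. As $R$ is flat over $A_P$, we have $R'=R\otimes_{A_P}A_P[f_1,\ldots,f_m]$, and evaluation at $P$ extends to $R'$. Regularity descends along flat local homomorphisms, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:six}
The variety $\Fl^{\circ}(2,3,4;6)$ is sch\"on.
\end{theorem}

\begin{proof}
Fix a $K$-point $F_2\subset F_3\subset F_4$. We apply Lemma~\ref{lem:linear} to the forms $\ell_{ij}$ describing $F_2\subset F_3$.

Suppose an optimal set $\beta$ is a perfect matching, and take any pair $\alpha\notin\beta$. Evaluating \eqref{eq:cramer} at the given point gives $\sum_b c_{\alpha b}(P)=1$, so some $c_{\alpha b}(P)$ is a unit of $\cO$. Then $\beta-b+\alpha$ is optimal and is not a perfect matching. So a good optimal set exists. Two perfect matchings that share two pairs coincide, which gives the remaining hypothesis of the lemma.

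The same argument applies to $F_4^{\perp}\subset F_3^{\perp}$. By \eqref{eq:gale}, the determinants that are not monomials are again among the $E_\pi(F_3)$. The model of $\Fl^{\circ}(2,3,4;6)$ is generated by the two models just described. It is therefore a localization of a Laurent polynomial ring over a ring as in Proposition~\ref{prop:dilatation}. So its special fiber is smooth at the reduction of the given point.
\end{proof}

\section{The flag variety \texorpdfstring{$\Fl(2,n-2;n)$}{Fl(2,n-2;n)}}\label{sec:quadric}

Let $n\geq5$. Write $F_2$ and $F_{n-2}^{\perp}$ as row spaces of matrices with columns $\lambda_i$ and $\mu_i$, and with minors $p_{ij}$ and $q_{ij}$. Put $z_i=\lambda_i\otimes\mu_i$. Then $\Fl^{\circ}(2,n-2;n)$ is cut out of $\Gr^{\circ}(2,n)^2$ by the four equations $\sum_i z_i=0$.

\subsection{Affine coordinates}
Having chosen three labels $1,2,3$, we may take $\lambda_i$ to be a multiple of $(1,0)$, $(0,1)$, $(1,1)$ for $i=1,2,3$, and of $(1,x_i)$ for $i\geq4$. Do the same for $\mu_i$, with $y_i$ in place of $x_i$. Let $s_i$ be the product of the two multipliers; the $s_i$ are homogeneous coordinates. Up to a factor $H$, which we suppress, the monomials of $\Gr^{\circ}(2,n)^2$ are generated by the ratios $s_i/s_j$, the forms $x_j$, $1-x_j$, $x_j-x_k$, and the same forms in $y$. With sums over $j\geq4$, the equations are
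\begin{gather}
s_1=-\sum s_j(1-x_j),\qquad s_2=\sum s_jx_j(1-y_j),\qquad s_3=-\sum s_jx_j,\label{eq:three}\\
\sum s_j(x_j-y_j)=0.\label{eq:fourth}
\end{gather}

Fix the weight $w$ of a $K$-point of the flag variety, and let $A$ be the corresponding model of $\Gr^{\circ}(2,n)^2$. Apply Lemma~\ref{lem:linear} over a point to each of the two arrangements of forms. We find that $A$ is the degree zero part of a localization of $\cO[\xi,\eta,\sigma]$. Here $\sigma_i$ is a $K^*$-multiple of $s_i$, and $\xi$ and $\eta$ are systems of affine coordinates over $K$ on the $x$-space and the $y$-space.

In particular $A/(t)$ is a domain. So the $t$-adic norm $\|\cdot\|$ on $A[1/t]$ is multiplicative, with unit ball $A$. For a monomial it equals the absolute value at any $K$-point of weight $w$.

\begin{proposition}\label{prop:quadric}
Every initial degeneration of $\Fl^{\circ}(2,n-2;n)$ is open in a reduced affine hypersurface of degree at most two.
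\end{proposition}

\begin{proof}
For any ordered set of four labels,
\begin{equation}\label{eq:det}
\det(z_a,z_b,z_c,z_d)=\pm(p_{ad}\,p_{bc}\,q_{bd}\,q_{ac}-p_{bd}\,p_{ac}\,q_{ad}\,q_{bc}).
\end{equation}
Relabel so that $D=\det(z_1,z_2,z_3,z_4)$ has the largest norm. Then $z_j=\sum_{b\leq4}c_{jb}z_b$, where the $c_{jb}$ are rational functions with $\|c_{jb}\|\leq1$.

\emph{Case 1: for some ordering of $1,2,3,4$, the two terms in \eqref{eq:det} have different norms.} After scaling, $D$ is a unit modulo $t$, so inverting it does not change the special fiber. The equations become $1+\sum_{j\geq5}c_{jb}=0$ for $b\leq4$. Each $c_{jb}\in A[1/D]$ is $\sigma_j/\sigma_b$ times a function of $\xi$ and $\eta$. So the equations eliminate $\sigma_1,\ldots,\sigma_4$, and the initial degeneration is open in an affine space.

\emph{Case 2: the two terms have equal norms for every ordering.} Relabel so that $\{1,2,3\}$ maximizes $\|p_{ab}p_{bc}p_{ca}q_{ab}q_{bc}q_{ca}\|$ among the triples in $\{1,2,3,4\}$. For $\{a,b,c\}=\{1,2,3\}$, the two ratios
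\[
\frac{p_{a4}\,q_{b4}}{p_{ac}\,q_{bc}}\qquad\text{and}\qquad\frac{p_{b4}\,q_{a4}}{p_{bc}\,q_{ac}}
\]
have equal norms, and their product has norm at most $1$. So each has norm at most $1$. The linear functional $\lambda\otimes\mu\mapsto\det(\lambda_a,\lambda)\det(\mu_b,\mu)$ kills $z_a$ and $z_b$. Applying it to the expansion of $z_j$ gives
\begin{equation}\label{eq:dominate}
\|p_{aj}\,q_{bj}\|\leq\|p_{ac}\,q_{bc}\|\qquad\text{for all }j.
\end{equation}
Thus every term in the equation for $s_c$ in \eqref{eq:three} has norm at most $\|s_c\|$. These equations therefore eliminate $\sigma_1,\sigma_2,\sigma_3$ over $\cO$.

Let $\delta=\max_j\|s_j(x_j-y_j)\|$. Dividing \eqref{eq:fourth} by a scalar of absolute value $\delta$ gives $\sum_{j\geq4}\sigma_jL_j(\xi,\eta)=0$. The $L_j$ are affine-linear over $\cO$, and their reductions $\overline L_j$ are not all zero. The quotient by this equation is flat over $\cO$. So the initial degeneration is open in the hypersurface
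\begin{equation}\label{eq:quadric}
\sum_{j\geq4}\sigma_j\overline L_j(\xi,\eta)=0.
\end{equation}
This polynomial has degree one in $\sigma$ and degree at most one in $(\xi,\eta)$, so it has no repeated factor.
\end{proof}

\subsection{Singularities of the quadric}

\begin{proposition}\label{prop:seven}
If $n\leq7$, then the initial degenerations of $\Fl^{\circ}(2,n-2;n)$ are smooth and irreducible.
\end{proposition}

\begin{proof}
Suppose one is singular or reducible, so that we are in Case 2. Then it has
\begin{enumerate}
\item[(a)] a point at which all $\overline L_j$ vanish, and
\item[(b)] a point at which $\sum_j\sigma_j\,d\overline L_j=0$.
\end{enumerate}
Indeed, a singular point has both properties. In the reducible case, \eqref{eq:quadric} factors as $L(\xi,\eta)\,\ell(\sigma)$, and we take one point on each component. Lift the two points to $K$-points of weight $w$. We show that $n\geq8$.

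For $x\in K\setminus\{0,1\}$, put $\rho(x)=\min(|x|,|1-x|)$. Write $x\sim x'$ if $|x-x'|<\rho(x)$. Equivalently, $x/x'$ and $(1-x)/(1-x')$ both lie in $1+t\cO$.

At a $K$-point of weight $w$, consider a class $C$ of labels $j\geq 4$ under the relation $x_j\sim x_k$, and let $\rho_C$ be the common value of $\rho(x_j)$. Translate the $x_j$ with $j\in C$ by one scalar of absolute value $\rho_C$. Each of the forms $x_j$, $1-x_j$, $x_j-x_k$ changes by at most its own absolute value. So this translation is a vector $\theta_C$ with integral $\xi$-coordinates. It follows that the linear part of $x_j$, as a function of $\xi$, has norm at least $\rho(x_j)$. Its norm is also at most $\|x_j\|$ and at most $\|1-x_j\|$. The same holds for $y$, and hence
\begin{equation}\label{eq:delta}
\|s_j(x_j-y_j)\|=|s_j|\,\max\bigl(\rho(x_j),\,\rho(y_j),\,|x_j-y_j|\bigr).
\end{equation}

Let $J$ be the nonempty set of $j\geq4$ for which this norm equals $\delta$. At the point (a), we have $|s_j(x_j-y_j)|<\delta$, so $x_j\sim y_j$ for $j\in J$. Consequently $|s_j|\rho(x_j)=\delta$ for $j\in J$, and the relations $x_j\sim x_k$ and $y_j\sim y_k$ agree on $J$. These two statements depend only on $w$.

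Now work at the point (b). Let $C$ be a class that meets $J$. Pairing (b) with $\theta_C$ gives $|\sum_{j\in C}s_j|\,\rho_C<\delta$. By \eqref{eq:delta}, we may omit the terms with $j\notin J$. Thus the $s_j$ with $j\in C\cap J$ have equal absolute values, and their leading terms sum to zero. In particular $|J|\geq2$.

In each equation of \eqref{eq:three}, the coefficients of these $s_j$ have the same leading term. Hence the total contribution of $J$ to the equation for $s_c$ has absolute value less than $|s_c|$. So each of the three equations contains a term of absolute value $|s_c|$ indexed by some $j\notin J$. Moreover $|s_c|\geq\delta$. Indeed, $s_j(x_j-y_j)/s_c$ is, up to sign, the difference of the ratios $p_{aj}q_{bj}/(p_{ac}q_{bc})$ for the two orders of $a$ and $b$, and \eqref{eq:dominate} bounds both.

It remains to see that, for $j\notin J$, at most one of
\[
|s_j(1-x_j)|,\qquad |s_jx_j(1-y_j)|,\qquad |s_jx_j|
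\]
is at least $\delta$. We use \eqref{eq:delta}. If $|x_j|>1$ or $|y_j|>1$, then the first and third are less than $\delta$. Otherwise one of them is less than $\delta$. In that case so is the second, which is bounded both by $|s_jx_j|$ and by $\max(|s_j(1-x_j)|,|s_j(x_j-y_j)|)$.

So there are at least three labels outside $J\cup\{1,2,3\}$, and $n\geq8$.
\end{proof}

\section{Singular and disconnected initial degenerations}\label{sec:examples}

A \emph{nonbasis} of a complex flag is a set $I$ with $p_I=0$. The \emph{stratum} of the flag is the locally closed subscheme on which exactly the same Pl\"ucker coordinates vanish \cite[\S3]{CO}.

\subsection{Sparse flags}\label{sec:sparse}
Two sets of equal size are \emph{neighbors} if they differ by one exchange. For $n\geq5$, call a flag \emph{sparse} if its nonbases have sizes between $2$ and $n-2$ and no two are neighbors. Each $F_k$ then has a connected sparse paving matroid. Thus sets of size less than $k$ are independent, sets of size greater than $k$ span, and each nonbasis is both a circuit and a hyperplane.

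We enlarge sparse flags in three ways.
\begin{enumerate}
\item[(E1)] Insert a general step $F_k$ between consecutive steps $F_a\subset F_b$, allowing $a=0$ or $b=n$. For $|I|=k$, the projection to $\C^I$ is injective on $F_a$ and surjective on $F_b$. So $F_k$ has no nonbasis.
\item[(E2)] Replace each step by its graph in $\C^{n+1}$ under one general linear form. Sets of size $k-1$ are independent for $F_k$, so there is no new nonbasis.
\item[(E3)] Apply the dual of (E2). This raises $n$ and all ranks by one.
\end{enumerate}
In each case the new flag is sparse and has the same number of nonbases. Its stratum is smooth over the old stratum and has the same codimension.

To widen a gap between two ranks, we must leave the flag variety. Take a sparse flag of type $(\vec r;n)$ with $m$ nonbases, consecutive entries $r<s$ of $\vec r$, and a set $M=\{n+1,\ldots,n+e\}$ of new labels. Define $\vec r^{\,+}$ by adding $e$ to each entry that is at least $s$. Call these ranks \emph{high} and the others \emph{low}. Let $\cN$ consist of the nonbases $I$ with $|I|\leq r$, and the sets $I\cup M$ for the nonbases $I$ with $|I|\geq s$.

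Let $W$ be the variety of triples $(F',F'',\varepsilon)$ such that:
\begin{itemize}
\item[-] $F'$ and $F''$ are flags in $\C^{n+e}$ with the low and high ranks, and $\varepsilon\in\C^M$;
\item[-] $F'_r\cdot\operatorname{diag}(1,\ldots,1,\varepsilon)\subset F''_{s+e}$;
\item[-] $p_I\neq0$ for all $I\notin\cN$.
\end{itemize}
When $e=0$, we make no choice of $r$ and $s$ and call every rank low; then $W$ is open in $\Fl(\vec r;n)$.

The variety $W$ is affine. It is smooth and irreducible, being open in a flag bundle over the space of pairs $(F',\varepsilon)$. Its $m+e$ \emph{boundary functions} $g_i$ are the $\varepsilon_j$ and the dehomogenized $p_I$ with $I\in\cN$. The map
\begin{equation}\label{eq:Wmap}
(F',F'',\varepsilon)\mapsto(F'\cdot\operatorname{diag}(1,\ldots,1,\varepsilon),\ F'',\ \varepsilon)
\end{equation}
identifies the locus where no $g_i$ vanishes with $\Fl^{\circ}(\vec r^{\,+};n+e)\times\GG_m^e$, compatibly with monomials.

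On $W_0=\{\varepsilon=0\}$, project $F'$ to $\C^n$ and intersect $F''$ with $\C^n$. This makes $W_0$ an open subset of a vector bundle over $\Fl(\vec r;n)$. Its image contains the given flag, by (E2) for the low steps and (E3) for the high steps. The common zero scheme $S\subset W$ of the $g_i$ is the preimage of the stratum.

\begin{lemma}\label{lem:lci}
If the stratum has pure codimension $m$ and is singular at the given flag, then $\Fl^{\circ}(\vec r^{\,+};n+e)$ is not sch\"on.
\end{lemma}

\begin{proof}
The $g_i$ form a regular sequence along $S$, so $\cO[W][u_i^{\pm}]/(g_i-tu_i)$ is flat over $\cO$. It is therefore the model of $\Fl^{\circ}(\vec r^{\,+};n+e)\times\GG_m^e$ in which the $g_i$ have weight $1$ and the other coordinates of $W$ have weight $0$. Its special fiber is $S\times\GG_m^{m+e}$, which is singular.
\end{proof}

\begin{example}\label{ex:singular}
In $\Fl(2,6;8)$, require that $F_2$ and $F_6^{\perp}$ both have nonbases $12,34,56,78$. On these four pairs, take the $\lambda_i$ to be multiples of $(1,0),(0,1),(1,1),(1,x)$, and the $\mu_i$ to be multiples of $(1,0),(0,1),(1,1),(1,y)$. Let $s_i$ be the product of the multipliers, and put $h_a=s_{2a-1}+s_{2a}$. The stratum is given by
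\[
h_1=-h_4(1-x),\qquad h_2=h_4x(1-y),\qquad h_3=-h_4x,\qquad h_4(x-y)=0.
\]
The map $(s_i)\mapsto(h_a)$ from $\GG_m^8$ to $\C^4$ is smooth and surjective. So the stratum has pure dimension $16-4=12$, which is codimension $8$ in $\Fl(2,6;8)$. It is singular where $h_4=0$ and $x=y$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:schoen}]
For (1), it suffices by Proposition~\ref{prop:core} to treat the cores. The cores $(2;n)$, $(3;6)$, $(2,3;5)$ and $(2,3;6)$ give, by \eqref{eq:consecutive}, the Grassmannians $\Gr^{\circ}(2,n)$, $\Gr^{\circ}(3,6)$ and $\Gr^{\circ}(3,7)$. These are sch\"on \cite{Tev,Lux,Cor}. Up to duality, only $(2,4;6)$ and $(2,3,4;6)$ remain. They are covered by Proposition~\ref{prop:seven} and Theorem~\ref{thm:six}.

For (2), start from a singular point in Example~\ref{ex:singular}. Apply (E2) $n-8$ times, complete the flag by (E1), and use Lemma~\ref{lem:lci} with $e=0$. The same example with $e=n-8$, together with (E1), shows that no flag variety with core $(2,n-2;n)$ is sch\"on for $n\geq8$. With Propositions~\ref{prop:quadric} and~\ref{prop:seven}, this proves (3).

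By \cite[Theorem~1.4]{CL2}, only finitely many $\Gr^{\circ}(r,n)$ with $3\leq r\leq n-3$ are sch\"on. So (4) follows from Lemma~\ref{lem:onestep}, the previous paragraph and Proposition~\ref{prop:core}.
\end{proof}

\subsection{The M\"obius--Kantor configuration}
Call a nonempty stratum \emph{nonreal} if its complex points carry a continuous function to $\{e^{\pi i/3},e^{-\pi i/3}\}$ that commutes with complex conjugation. If one type has a nonreal stratum, then so does any type obtained by duality or by adding steps, loops or coloops: pull the function back.

\begin{lemma}\label{lem:nonreal}
If $\Fl(\vec r;n)$ has a nonreal stratum, then $\Fl^{\circ}(\vec r;n)$ has a disconnected initial degeneration.
\end{lemma}

\begin{proof}
Let $w$ be the weight of a $K$-point of $\Fl^{\circ}(\vec r;n)$ that specializes into the stratum. In each step, $w$ attains its minimum exactly on the bases. So coordinate projection maps $\init_w\Fl^{\circ}(\vec r;n)$ to the stratum \cite[\S3]{CO}. The source and the map are defined over $\R$. The pulled back function therefore takes both values.
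\end{proof}

\begin{proposition}\label{prop:nonreal}
Each of the following types has a nonreal stratum:
\[
(2,3,4;6),\quad(2,3;7),\quad(2,4;7),\quad(3,4;7),\quad(3;8),\quad(4;8).
\]
\end{proposition}

\begin{proof}
Consider six points $a_i,b_i\in\PP^2$, indexed by $i\in\Z/3$, whose only collinear triples are $\{a_i\}$ and $\{b_i\}$. Let $\pi$ match $a_i$ with $b_i$, let $\pi'$ match $a_i$ with $b_{i+1}$, and suppose $E_\pi=E_{\pi'}=0$. Composing the two perspectivities gives a projectivity of the first line. It permutes the $a_i$ cyclically and fixes the intersection of the two lines. So the cross-ratio of these four points is $e^{\pm\pi i/3}$. It suffices to find strata in which every flag determines such a configuration.

With $\omega=e^{2\pi i/3}$, one such configuration is $a_j=(1,-\omega^j,0)$, $b_j=(1,0,-\omega^j)$. The centers of $\pi$ and $\pi'$ are $c=(0,1,-1)$ and $c'=(0,1,-\omega)$. Let $F\subset\C^6$ be the row space of the matrix with columns $a_j,b_j$. Let $G\subset\C^7$ be the row space after appending $c'$. We take the strata of the following flags.

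For $(2,3,4;6)$, let $F_3=F$. Choose $F_2\subset F$ with $p_{ij}=0$ on $\pi$, and $F_4^{\perp}\subset F^{\perp}$ with $p_{ij}=0$ on $\pi'$. By \eqref{eq:concurrent} and \eqref{eq:gale}, such subspaces exist precisely when $E_\pi(F)=E_{\pi'}(F)=0$. So these equations hold throughout the stratum.

For $(2,3;7)$, take $G$ and its two-dimensional subspace defined by $c$.

For $(2,4;7)$, take $G^{\perp}$ and a two-dimensional subspace of $G^{\perp}\cap\C^6=F^{\perp}$ with $p_{ij}=0$ on $\pi$. Throughout the stratum, the matroid of the larger step forces $E_{\pi'}=0$. The smaller step lies in $\C^6$, and forces $E_\pi=0$ by \eqref{eq:gale}.

For $(3,4;7)$, start from the flag of type $(2,3,4;6)$. Take the graphs of $F_3$ and $F_4$ under a linear form that vanishes on $F_2$ but not on $F_3$. Projection to $\C^6$ and intersection with $\C^6$ map this stratum to the first one.

Finally, $(3;8)$ and $(4;8)$ come from $(2,3;7)$ and $(3,4;7)$ through the $\GG_m$-bundle preceding \eqref{eq:consecutive}.
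\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By Proposition~\ref{prop:core}, sufficiency need only be checked on the listed cores. The case $(2;n)$ was noted in \S\ref{sec:models}. Proposition~\ref{prop:seven} gives $(2,3;5)$, $(2,4;6)$ and $(2,5;7)$, and the case $(3;7)$ is proved in \cite{Cor}. Formula \eqref{eq:consecutive} then gives $(3;6)$ and $(2,3;6)$.

Now take a core that is not listed. If $n\leq6$, it is $(2,3,4;6)$. If $n=7$, then up to duality it contains $(2,3)$, $(2,4)$ or $(3,4)$. If $n\geq8$ and it has an entry $r$ with $3\leq r\leq n-3$, then $(r;n)$ arises from $(3;8)$, $(4;8)$ or $(5;8)$ by adding loops and coloops. In all of these cases, Proposition~\ref{prop:nonreal} and Lemma~\ref{lem:nonreal} give a disconnected initial degeneration. The remaining cores are $(2,n-2;n)$ with $n\geq8$, for which we found a singular one.
\end{proof}

\section{The Chow quotient}\label{sec:chow}

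\subsection{The fiber fan}
A weight $w$ assigns a number $w_I$ to each set $I$ whose size lies in $\vec r$, up to a constant in each size. For $v\in\R^n$, the \emph{cell} $\sQ_v^w$ consists of the sets $I$ that minimize $w_I+\sum_{i\in I}v_i$ among the sets of their size. These are the cells of the coherent mixed subdivision induced by $w$.

In the \emph{fiber fan} $\cF$, the smallest cone containing $w$ consists of those $u$ such that each cell of $w$ lies in a cell of $u$. The lineality space $L$ consists of the weights $\sum_{i\in I}v_i$. By \cite{KSZ}, $Y(\vec r;n)$ is the normalization of the closure of $\Fl^{\circ}(\vec r;n)/H$ in the toric variety of $\cF/L$; see \cite[\S\S2, 7]{CO}.

\subsection{The log canonical cases}
We use the following facts about $(d,m)=(2,m)$, $(3,6)$, $(3,7)$ and $(3,8)$; see \cite{Tev,Lux,Cor,BBRS} and \cite[\S\S1--2]{CL1}. The variety $\Gr^{\circ}(d,m)$ is sch\"on, its tropicalization is the support of a subfan of $\cF$, and $Y(d;m)$ is the log canonical model of $\Gr^{\circ}(d,m)/H$. By \eqref{eq:consecutive} and the Cayley trick \cite{HRS}, the types $(r,r+1;n)$ and $(r+1;n+1)$ have the same open quotient and the same fan $\cF/L$. So these facts hold for every nonempty core listed in Theorem~\ref{thm:chow}.

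\begin{proposition}\label{prop:lc}
If the core is empty or listed in Theorem~\ref{thm:chow}, then $Y=Y(\vec r;n)$ is a sch\"on compactification. In particular, $(Y,B)$ is toroidal and $K_Y+B$ is Cartier and globally generated.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:core}, $\Fl^{\circ}(\vec r;n)$ is sch\"on. We check that adding the step $F_1$ preserves the property that the tropicalization is a union of cones of $\cF$. The step $F_{n-1}$ is dual.

Write $w=(w_1,w')$, where $w_1$ is the weight of $F_1$, and let $F_k$ be the next step. The tropicalization of a linear space depends only on the valuations of its Pl\"ucker coordinates \cite[\S\S4.3--4.4]{MS}. So $w$ lies in the tropicalization if and only if $w'$ does and the $k$-sets in $\sQ^w_{-w_1}$ form a matroid without loops. This cell is the unique one containing all singletons. Both conditions therefore depend only on the cells of $w$.

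The closure of a sch\"on variety in the toric variety of any fan supported on its tropicalization is a sch\"on compactification \cite[Theorem~1.5]{LQ}. The last assertion is \cite[Theorem~1.4]{Tev}.
\end{proof}

Thus $K_Y+B$ defines a log crepant morphism from $Y$ to the log canonical model. If the core is empty, the open quotient is a point or the complement of $n$ general hyperplanes in $\PP^{n-2}$. The model is then a point or $\PP^{n-2}$.

Otherwise, let $(Y_0,B_0)$ be the normalized Chow quotient for the core, and let $a$ and $b$ be the least and greatest entries of the core. Then $Y_0$ maps to the Chow quotients of $\Gr(a,n)$ and $\Gr(n-b,n)$. Let $\bS^-$ and $\bS^+$ be the pullbacks to $Y_0$ of the universal families of stable hyperplane arrangements. Their general fibers are $\PP(F_a)$ and $\PP(F_b^{\perp})$, with the coordinate hyperplanes as boundary.

\begin{proposition}\label{prop:model}
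Suppose the core is nonempty and listed in Theorem~\ref{thm:chow}. The log canonical model of $\Fl^{\circ}(\vec r;n)/H$ is $Z=\bS^-\times_{Y_0}\bS^+$, where $\bS^-$ is replaced by $Y_0$ if $1\notin\vec r$, and $\bS^+$ is replaced by $Y_0$ if $n-1\notin\vec r$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.1 and \S\S2, 4]{HKT}, each family is flat with reduced $S_2$ fibers and embeds in the product of $Y_0$ and a Grassmannian. Its relative log canonical sheaf $\omega^{\pm}$ is the restriction of the Pl\"ucker line bundle. This sheaf is generated by wedge products of logarithmic differentials of ratios of the $n$ linear forms.

So $Z$ is flat over the normal variety $Y_0$, with reduced $S_2$ fibers and smooth generic fiber. Hence it is normal. It contains $\Fl^{\circ}(\vec r;n)/H$; let $B_Z$ be the complement. Since the fibers are reduced, $\cO_Z(K_Z+B_Z)$ is the tensor product of the pullbacks of $\cO_{Y_0}(K_{Y_0}+B_0)$, $\omega^-$ and $\omega^+$. It is therefore ample.

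It is also generated by wedge products of log canonical forms from $Y_0$ with logarithmic differentials of units on $\Fl^{\circ}(\vec r;n)/H$. These forms have logarithmic poles on every normal crossings compactification. So $(Z,B_Z)$ is log canonical.
\end{proof}

\begin{example}
For $\Fl(4)$, we have $Y_0=\overline M_{0,4}$ and $\bS^{\pm}=\overline M_{0,5}$. The fiber product has three nodes, in agreement with the three pairs of cones merged in \cite[\S7]{CO}. For $\Fl(5)$, the base is the normalized Chow quotient of $\Gr(3,6)$, and $\bS^{\pm}$ are two families of stable five-pointed rational curves.
\end{example}

\subsection{Charts at sparse flags}
We return to the variety $W$ of \S\ref{sec:sparse}. Let $\se_I$ be the standard basis of weights, and let $\epsilon_I\in\R^{n+e}$ be the indicator vector of $I$. For $j\in M$, let $\nu_j$ be the sum of the $\se_I$ over all low sets $I$ that contain $j$. Let $\Sigma$ be the cone generated by the $\se_I$ with $I\in\cN$ and by the $\nu_j$.

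\begin{lemma}\label{lem:cone}
The cone $\Sigma+L$ belongs to the fiber fan of $(\vec r^{\,+};n+e)$.
\end{lemma}

\begin{proof}
Let $w=\sum_{I\in\cN}c_I\se_I+\sum_{j\in M}N_j\nu_j$, with positive coefficients. We first show that any cell $\sQ=\sQ_v^w$ lies in a cell of each generator. Put $v^-=v+\sum N_j\epsilon_j$. The cost of a low set is its sum under $v^-$, and that of a high set is its sum under $v$. A set $I\in\cN$ has the additional cost $c_I$.

Consider a generator $\se_I$. If $I\notin\sQ$, then $\sQ\subset\sQ_0^{\se_I}$. Suppose $I\in\sQ$. We claim that every $J\in\sQ$ is nested with $I$ or is a neighbor of $I$, which means that $\sQ\subset\sQ_{-\epsilon_I}^{\se_I}$.

The neighbors of $I$ are not in $\cN$. So every label in $I$ is strictly cheaper than every label outside $I$, under $v^-$ if $I$ is low and under $v$ if $I$ is high. If $J$ violates the claim, then $I\setminus J$ and $J\setminus I$ are nonempty, and one has at least two elements. So there are two exchanges $J-j+i$, with $i\in I\setminus J$ and $j\in J\setminus I$, that are neighbors of each other.

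If one of $I,J$ is low and the other is high, these labels can be chosen outside $M$, where $v=v^-$. Indeed, a low $I$ avoids $M$, and $|J\setminus(I\cup M)|\geq s-(r-1)\geq2$. A high $I$ contains $M$, and $|I\setminus(J\cup M)|\geq2$ in the same way. One of the two exchanges is not in $\cN$, and so is cheaper than $J$. This contradiction proves the claim.

Next consider $\nu_j$. If no low set in $\sQ$ contains $j$, then $\sQ\subset\sQ_0^{\nu_j}$. If every high set in $\sQ$ contains $j$, then $\sQ\subset\sQ_{-\epsilon_j}^{\nu_j}$. Otherwise $\sQ$ has a low set $J$ containing $j$ and a high set $J'$ omitting $j$. There are at least $(s+1)-(r-1)\geq3$ labels $i\in J'\setminus(J\cup M)$. For one of them, neither $J-j+i$ nor $J'-i+j$ lies in $\cN$. Then $v_j+N_j\leq v_i\leq v_j$, which is impossible.

Conversely, suppose each cell of $w$ lies in a cell of $u$. After adding an element of $L$ and a constant in each size, we may assume that $u\geq0$ and that $u$ vanishes on $\sQ_0^w$. This cell consists of the high sets outside $\cN$, and the low sets outside $\cN$ that avoid $M$. If $M$ is empty, then $u\in\Sigma$.

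Otherwise, use the cell of $w$ with $v^-=0$, which contains all low sets outside $\cN$. On these sets, $u_I=\sum_{i\in I}v'_i$ up to a constant in each size, for some vector $v'$. The matroid of $F_r$ is connected, so $v'$ is constant on $[n]$. We may take this constant to be zero, and then the other constants vanish too. Hence $u=\sum_{I\in\cN}u_I\se_I+\sum_{j\in M}v'_j\nu_j$. All coefficients are nonnegative because $u\geq0$.
\end{proof}

\begin{proposition}\label{prop:notlc}
Suppose a sparse flag has $m$ nonbases and its stratum has codimension less than $m$ at that flag. Then $(Y(\vec r^{\,+};n+e),B)$ is not log canonical.
\end{proposition}

\begin{proof}
The variety $W$ is closed in the smooth affine toric variety $\widetilde U$ whose coordinates are the $p_I(F')$, $p_I(F'')$ and $\varepsilon_j$, and on which only the boundary functions may vanish. Formula \eqref{eq:Wmap} gives a surjection from its dense torus to the torus containing $\Fl^{\circ}(\vec r^{\,+};n+e)/H$. This surjection takes the cone of $\widetilde U$ to $(\Sigma+L)/L$.

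The kernel $T\cong H\times\GG_m^e$ acts on $F'$ and $F''$ by diagonal matrices that agree outside $M$. It acts freely on $\widetilde U$ because the matroids are connected. So $\widetilde U/T$ is the affine toric variety of $(\Sigma+L)/L$. By Lemma~\ref{lem:cone}, the smooth variety $W/T$ is open in $Y(\vec r^{\,+};n+e)$. The preimage of $B$ in $W$ is the union of the divisors $g_i=0$.

At each point of $S$, the differentials $dg_i$ are nonzero and pairwise nonproportional. To see this, note that the $d\varepsilon_j$ are independent and vanish on $W_0$, which is smooth over $\Fl(\vec r;n)$. Let $I$ be a nonbasis of size $k$. As a linear form on $\mathfrak{gl}_n$, the differential $dp_I$ is $\alpha\otimes\beta$, where $\alpha\in F_k$ vanishes on $I$ and $\beta\in F_k^{\perp}$ vanishes off $I$. Since $I$ is a circuit and a hyperplane, this matrix has support exactly $I^c\times I$. Different nonbases give different supports.

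So the boundary has multiplicity $m+e$ along a component of $S$ whose codimension in $W$ is less than $m+e$. Blowing up its generic point gives a divisor with negative log discrepancy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
The listed cases are covered by Proposition~\ref{prop:lc}. For the others we use three sparse flags.
\begin{itemize}
\item[-] In $(3;9)$, a general Pappus configuration has $9$ nonbases and two moduli. Its stratum has codimension at most $8$.
\item[-] In $(4;8)$, take two general points on each of four general concurrent lines in $\PP^3$. There are $6$ nonbases and four moduli, so the codimension is at most $5$.
\item[-] In $(2,4;6)$, let $V$ be spanned by three vectors with supports $12$, $34$, $56$, and take general $F_2\subset V\subset F_4$. There are $6$ nonbases. These flags form a family of dimension $3+2+2=7$, so the codimension is at most $5$.
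\end{itemize}
The $\GG_m$-bundle preceding \eqref{eq:consecutive} turns the first two into examples of types $(2,3;8)$ and $(3,4;7)$.

An unlisted core of the form $(r;n)$ or $(r,r+1;n)$ is obtained from $(3;9)$, $(4;8)$, $(2,3;8)$ or $(3,4;7)$ by duality, (E2) and (E3). Add the remaining steps by (E1), and apply Proposition~\ref{prop:notlc} with $e=0$.

Every other unlisted core has entries $r$ and $r+2+e$, with $e\geq0$, such that either $e=0$ or no entry lies between them. Start from the example of type $(2,4;6)$. Use (E2) and (E3) to reach $(r,r+2;n-e)$, and add the remaining steps by (E1). Proposition~\ref{prop:notlc}, with $e$ new labels in this gap, completes the proof.
\end{proof}

\end{document}
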